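\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\T{{\mathbb{T}}}
\def\E{{\mathbb{E}}}
\def\cK{{\mathcal{K}}}
\def\cL{{\mathcal{L}}}
\def\cE{{\mathcal{E}}}
\def\bt{{\bar{\theta}}}

\begin{document}

\title[A short derivation of fractional diffusion equations]
{A short derivation of fractional diffusion equations from stochastic
harmonic chains with long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the infinite harmonic chain with couplings $|x|^{-\theta}$ and a noise
that conserves energy and momentum. For $\theta>2$, Suda proved that its thermal
energy converges to the solution of a fractional diffusion equation, whose
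exponent is $\frac{3}{7-\theta}$ for $\theta\le3$ and $\frac34$ for $\theta>3$.
We give a short proof of this theorem. One explicit linear combination of four
covariances shows that each Fourier mode of the energy approximately solves a
scalar linear differential equation. Neither a Laplace transform nor an
extraction of subsequences is needed. The same proof gives convergence locally
uniformly in time and covers every $\theta>1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background : Exponential decay model}

Harmonic chains with a conservative noise are among the few microscopic models in
which anomalous heat transport can be proved. Suppose that the chain is
one-dimensional and unpinned, that its couplings decay exponentially, and that
the noise conserves energy and momentum. Then the thermal conductivity is
infinite \cite{BBO}, and the macroscopic thermal energy solves
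$\partial_tW=-c(-\Delta)^{3/4}W$. This equation was first reached in two steps,
by way of a phonon Boltzmann equation \cite{BOS,KJO}. Jara, Komorowski and Olla
\cite{JKO} then obtained it in a single scaling limit, called the direct limit;
see also \cite{KO2}. Direct limits are also known for the equilibrium energy
correlations of a chain with two conserved quantities \cite{BGJ}, and for a
finite nearest neighbor chain between two heat baths \cite{KO3}.

\subsection{Polynomial decay model}

Suda \cite[Theorem 1]{Su} proved the direct limit for the couplings
$|x|^{-\theta}$, $\theta>2$. With $\bt:=\min\{\theta,3\}$, the limit equation is
\begin{equation}\label{fde}
\partial_tW=-(2\pi)^{-\frac{6}{7-\bt}}\,C_{\theta,\gamma_0}\,
(-\Delta)^{\frac{3}{7-\bt}}W .
\end{equation}
His proof follows \cite{JKO}. The equations for the Wigner and anti-Wigner
distributions are expanded in the scaling parameter and Laplace transformed.
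Weighted bounds are proved for the transforms. The system is then projected on
the range of the scattering kernel, several error terms are estimated one by one,
and the subsequential limits are identified.

The purpose of this paper is to prove that theorem more simply. We work with the
real and imaginary parts of the wave function. At a fixed macroscopic frequency
$\xi$, their four covariances solve an exact dissipative system, which we do not
expand. Three of the four unknowns can be eliminated from its right-hand side by
an algebraic identity, \eqref{key}. This identity yields
\[
m(t)=m(0)-C_{\theta,\gamma_0}|\xi|^{\frac{6}{7-\bt}}\int_0^tm(\tau)\,d\tau+o(1)
\]
for the Fourier mode $m$ of the energy, and Gronwall's inequality ends the proof.
The only asymptotic computation concerns one integral of a nonnegative function.

Two improvements come at no extra cost. The convergence holds uniformly on
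bounded time intervals, whereas in \cite{Su} it holds after integration in time.
The range $1<\theta\le2$, left open in \cite{Su}, is included. The two-step limit
\cite[Theorems 2 and 3]{Su} is a separate result, which we neither use nor
reprove.

Several of our ideas have earlier sources. The closed equations for second
moments, their $L^2$ estimate, and its use for homogenization in the wave number
come from \cite{JKO,Su}, and our limiting integral is the one in \cite{Su}. An
exact $L^2$ identity for the covariances of a finite chain appears in
\cite{KO3}. Correcting a test function so that a fractional Laplacian appears is
the idea of Mellet's moments method for kinetic equations \cite{M}, and of the
quadratic corrector of Bernardin, Gon\c{c}alves and Jara \cite{BGJ}. The
elimination behind \eqref{key} is a dual form of the explicit resolution of
covariance equations used for finite chains in \cite{BLL,KOS,KO3}. What we add
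is a corrector in closed form for a general dispersion relation. A single
inequality, \eqref{Dbound}, controls it, and it leaves only the momentum
covariance tested against a bounded function. No statement from the papers just
cited is used in the proofs.

Sections 2 and 3 fix the notation and the model. Section 4 states Theorem
\ref{main}, and Section 5 proves it. Appendix \ref{app:omega} gives the
asymptotics of the dispersion relation. Appendix \ref{app:energy}, which Theorem
\ref{main} does not need, compares the Wigner distribution with the energy of the
particles.

\section{Notations}

We represent $\T=\R/\Z$ by $[-\frac12,\frac12)$ and write $z^*$ for the complex
conjugate of $z$. The Fourier transforms on $\Z$ and on $\R$ are
\[
\widehat h(k):=\sum_{x\in\Z}e^{-2\pi ikx}h_x,\qquad
\widetilde J(\xi):=\int_\R e^{-2\pi i\xi y}J(y)\,dy .
\]
The Schwartz space is $\mathbb S(\R)$, and $\|\cdot\|_r$ is the norm of
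$L^r(\T)$. The relation $A\sim B$ means $A/B\to1$. In Section 5, $A\lesssim B$
means that $A\le CB$ for all small $\epsilon$. The constant $C$ may depend on the
fixed parameters $\theta,s,\gamma_0,K_1,\xi,T$, but not on $\epsilon$, the time
or the wave numbers. The symbol $O(\cdot)$ is used in the same way.

\section{The dynamics}

\subsection{Deterministic dynamics and wave function}

Let $\theta>1$. Put $\alpha_x:=-|x|^{-\theta}$ for $x\ne0$ and
$\alpha_0:=2\sum_{x\ge1}x^{-\theta}$. Without noise, the positions and momenta
obey $\dot q=p$ and $\dot p=-\alpha*q$. The dispersion relation $\omega\ge0$ is
given by
\begin{equation}\label{omega}
\omega(k)^2=\widehat\alpha(k)=4\sum_{x\ge1}\frac{\sin^2\pi kx}{x^\theta}.
\end{equation}
It is even and continuous, and $\omega(k)\ge2|\sin\pi k|$. Let $\Omega$ be the
Fourier multiplier on $\ell^2(\Z)$ with symbol $\omega$. In place of $q$ we take
$u=\Omega q$ as a state variable. The wave function is $\psi:=u+ip$, where $u$
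and $p$ are real sequences in $\ell^2(\Z)$.

\subsection{Stochastic noise and rigorous definition of the dynamics}

For $x\in\Z$, let $A_xp$ be the sequence that takes the values
\[
p_x-p_{x+1},\qquad p_{x+1}-p_{x-1},\qquad p_{x-1}-p_x
\]
at the sites $x-1$, $x$, $x+1$, and vanishes elsewhere. Let $\beta_0=6$,
$\beta_{\pm1}=-2$, $\beta_{\pm2}=-1$, and $\beta_x=0$ for $|x|>2$. The chain with
noise strength $\gamma>0$ is
\begin{equation}\label{sde}
du=\Omega p\,dt,\qquad
dp=-\Bigl(\Omega u+\frac\gamma2\,\beta*p\Bigr)dt
+\sqrt\gamma\sum_{x\in\Z}A_xp\,dw_x ,
\end{equation}
where the $w_x$ are independent standard Brownian motions, independent of
$\psi(0)$.

The coefficients are linear and bounded, since
$\sum_x\|A_xp\|_{\ell^2}^2\le12\|p\|_{\ell^2}^2$. We use the following standard
facts about such equations \cite[Chapters 4 and 7]{DZ}. If
$\E\|\psi(0)\|_{\ell^2}^2<\infty$, there is a unique solution, and
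$\E\sup_{t\le T}\|\psi(t)\|_{\ell^2}^2<\infty$ for all $T$. It\^o's formula
applies to bounded quadratic forms of $(u,p)$. The resulting stochastic integrals
have mean zero by the Burkholder--Davis--Gundy inequality.

In Fourier variables the noise is described by the two functions
\begin{align*}
R(k)&:=\tfrac14\widehat\beta(k)=2\sin^2\pi k+\sin^22\pi k,\\
\rho(k,k')&:=2\bigl[\sin2\pi k+\sin2\pi k'-\sin2\pi(k+k')\bigr]\\
&\phantom{:}=8\sin\pi k\,\sin\pi k'\,\sin\pi(k+k').
\end{align*}
Indeed, inserting $p_z=\int_\T e^{2\pi ik'z}\widehat p(k')\,dk'$ in the
definition of $A_x$ gives
\begin{equation}\label{Ahat}
\widehat{A_xp}(k)=i\int_\T e^{2\pi i(k'-k)x}\rho(k,k')\,\widehat p(k')\,dk'.
\end{equation}
The function $\rho$ is real, smooth, symmetric, and nonzero almost everywhere.
Writing it as $2\sin2\pi k-4\sin\pi k\cos(2\pi k'+\pi k)$, we get
\begin{equation}\label{rhoR}
\int_\T\rho(k,k')^2\,dk'=4R(k).
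\end{equation}
We also have
\begin{equation}\label{Rbounds}
2\sin^2\pi k\le R(k)\le6\sin^2\pi k\le3\omega(k),\qquad
R(k)\sim6\pi^2k^2\quad(k\to0).
\end{equation}

\begin{remark}
Equation \eqref{sde} is the lattice equation of \cite[Section 3.3]{Su}. Its
Fourier transform is the equation for $\widehat\psi$ given there, with
$r(k,k')=\frac12\rho(k,k-k')$. In the arXiv version, the displayed definition of
$r$ omits a factor $2$ in its second term; the computation in Appendix B of that
paper includes it.
\end{remark}

\section{Main Result : Superdiffusive behavior of the energy}

\subsection{Wigner distribution}

Fix $\gamma_0>0$ and $0\le s<1$. For $0<\epsilon<1$ we take
$\gamma:=\gamma_0\epsilon^s$ and an initial law that depends on $\epsilon$. The
corresponding expectation is $\E_\epsilon$. The initial laws are required to be
of thermal type:
\begin{equation}\label{thermal}
\sup_{0<\epsilon<1}\int_\T
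\bigl(\epsilon\,\E_\epsilon|\widehat\psi(k,0)|^2\bigr)^2dk\le K_1<\infty .
\end{equation}
The time scale is the one in \cite{Su}, namely
\begin{equation}\label{timescale}
f=f_{\theta,s}(\epsilon):=
\begin{cases}
\epsilon^{\frac{6-s(\theta-1)}{7-\theta}}&1<\theta<3,\\
\epsilon^sh_s(\epsilon)^3&\theta=3,\\
\epsilon^{\frac{3-s}2}&\theta>3,
\end{cases}
\end{equation}
where $h_s(\epsilon)$ is the solution $h\in(0,1)$ of
$h^4=-\epsilon^{2(1-s)}\log h$. On test functions of the position alone, the
Wigner distribution is
\[
\langle W_\epsilon(t),J\rangle:=\frac\epsilon2\sum_{x\in\Z}
\E_\epsilon|\psi_x(t/f)|^2\,J(\epsilon x),\qquad J\in\mathbb S(\R).
\]

The energy of the particle $x$ is
\[
e_x:=\frac12p_x^2+\frac14\sum_{z\ne0}|z|^{-\theta}(q_{x+z}-q_x)^2 .
\]
Here $(q_{x+z}-q_x)_{x}$ stands for the sequence in $\ell^2(\Z)$ with Fourier
transform $(e^{2\pi ikz}-1)\widehat u(k)/\omega(k)$. The following version of
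\cite[Proposition 4.1]{Su} is proved in Appendix \ref{app:energy}.

\begin{proposition}\label{prop:energy}
Under \eqref{thermal}, for every $J\in\mathbb S(\R)$,
\[
\lim_{\epsilon\to0}\,\sup_{t\ge0}\Bigl|\langle W_\epsilon(t),J\rangle
-\epsilon\sum_{x\in\Z}\E_\epsilon[e_x(t/f)]\,J(\epsilon x)\Bigr|=0 .
\]
\end{proposition}

\subsection{Superdiffusive behavior of the energy : direct limit}

Recall that $\bt=\min\{\theta,3\}$, and set
\begin{align*}
C(\theta)&:=
\begin{cases}
4\pi^{\theta-1}\int_0^\infty y^{-\theta}\sin^2y\,dy&1<\theta<3,\\
4\pi^2&\theta=3,\\
4\pi^2\sum_{x\ge1}x^{2-\theta}&\theta>3,
\end{cases}\\
C_{\theta,\gamma_0}&:=\frac{24\pi^3}{7-\bt}\,\csc\Bigl(\frac{3\pi}{7-\bt}\Bigr)
\Bigl(\frac{\bt-1}{24\pi^2}\Bigr)^{\frac6{7-\bt}}
\gamma_0^{-\frac{\bt-1}{7-\bt}}\,C(\theta)^{\frac3{7-\bt}},\\
\kappa(\xi)&:=C_{\theta,\gamma_0}|\xi|^{\frac6{7-\bt}} .
\end{align*}

\begin{theorem}\label{main}
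Let $\theta>1$ and $0\le s<1$. Assume \eqref{thermal}, and assume that for some
$W_0\in L^1(\R)$,
\begin{equation}\label{initial}
\lim_{\epsilon\to0}\langle W_\epsilon(0),J\rangle=\int_\R W_0(y)J(y)\,dy
\qquad\text{for all }J\in\mathbb S(\R).
\end{equation}
Let $W$ be the solution of \eqref{fde} given by
$\widetilde W(\xi,t)=e^{-\kappa(\xi)t}\,\widetilde W_0(\xi)$. Then for all $T>0$
and $J\in\mathbb S(\R)$,
\begin{equation}\label{uniform}
\lim_{\epsilon\to0}\,\sup_{0\le t\le T}
\Bigl|\langle W_\epsilon(t),J\rangle-\int_\R W(y,t)J(y)\,dy\Bigr|=0 .
\end{equation}
Moreover, for all $J\in C_0^\infty(\R\times[0,\infty))$,
\begin{equation}\label{integrated}
\lim_{\epsilon\to0}\int_0^\infty\langle W_\epsilon(t),J(\cdot,t)\rangle\,dt
=\int_0^\infty\!\!\int_\R W(y,t)J(y,t)\,dy\,dt .
\end{equation}
\end{theorem}

\begin{remark}
For $\theta>2$, \eqref{integrated} is \cite[Theorem 1]{Su}, under the same
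hypotheses. The constants agree: for $\theta\le3$ we have
$\csc\frac{3\pi}{7-\theta}=\csc\frac{(4-\theta)\pi}{7-\theta}$, and for
$\theta>3$ our formula reduces to
$C_{\theta,\gamma_0}=\frac{\sqrt6}{12}\gamma_0^{-1/2}C(\theta)^{3/4}$.
\end{remark}

\section{Proof of Theorem \ref{main}}

\subsection{Overview of the proof}

We follow one Fourier mode of the energy at a time:
\[
m_\epsilon(\xi,t):=\frac\epsilon2\sum_{x\in\Z}e^{-2\pi i\epsilon\xi x}\,
\E_\epsilon|\psi_x(t/f)|^2 .
\]
The theorem will follow by Fourier inversion once we know that, for every
$\xi\ne0$ and $T>0$,
\begin{equation}\label{goal}
\lim_{\epsilon\to0}\,\sup_{0\le t\le T}
\bigl|m_\epsilon(\xi,t)-e^{-\kappa(\xi)t}m_\epsilon(\xi,0)\bigr|=0 .
\end{equation}
Section \ref{sec:evolution} gives the exact equations for the covariances.
Section \ref{sec:homog} shows that, on time average, the momentum covariance may
be replaced by $m_\epsilon/2$. Section \ref{sec:corrector} constructs a small
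perturbation of $m_\epsilon$ whose time derivative involves only the momentum
covariance. Section \ref{sec:limit} combines the two facts.

The three cases of \eqref{timescale} can be treated together. For $0<y<1$ let
\begin{equation}\label{defv}
v(y):=
\begin{cases}
y^{-\frac{3-\theta}2}&1<\theta<3,\\
\sqrt{-\log y}&\theta=3,\\
1&\theta>3.
\end{cases}
\end{equation}
This is the order of the group velocity at wave number $y$, by Lemma
\ref{lem:omega}. Put $\ell:=(f/\epsilon^s)^{1/3}$. In the three cases $\ell$
equals $\epsilon^{2(1-s)/(7-\theta)}$, $h_s(\epsilon)$ and $\epsilon^{(1-s)/2}$.
Hence
\begin{equation}\label{scale}
\ell\to0,\qquad \epsilon\,v(\ell)=\epsilon^s\ell^2 .
\end{equation}
Thus $\ell$ is the wave number at which transport and scattering balance. For
small $\epsilon$ we have $v(\ell)\ge1$, and therefore
\begin{equation}\label{small}
\epsilon\le\ell^2,\qquad \frac f\gamma=\frac{\ell^3}{\gamma_0}\to0,\qquad
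\frac{\gamma\epsilon^2}f\le\gamma_0\ell\to0 .
\end{equation}

\subsection{Time evolution of the covariances}\label{sec:evolution}

Fix $\xi\in\R$, and put $\eta:=\epsilon\xi$ and $m(t):=m_\epsilon(\xi,t)$. A
subscript $+$ means that every wave number is shifted by $\eta$, so that
$h_+(k)=h(k+\eta)$ and $\rho_+(k,k')=\rho(k+\eta,k'+\eta)$. Define four functions
of $(k,t)$ by
\[
\begin{pmatrix}U&X\\Y&P\end{pmatrix}
:=\frac\epsilon2\,\E_\epsilon
\begin{pmatrix}
\widehat u_+\widehat u^{\,*}&\widehat u_+\widehat p^{\,*}\\
\widehat p_+\widehat u^{\,*}&\widehat p_+\widehat p^{\,*}
\end{pmatrix},
\]
with the right-hand side evaluated at $(k,t/f)$. Since $|\psi_x|^2=u_x^2+p_x^2$,
Parseval's identity gives
\begin{equation}\label{mUP}
m(t)=\int_\T(U+P)\,dk .
\end{equation}
We abbreviate the two frequencies and the damping rates by
\[
a:=\omega_+,\quad b:=\omega,\qquad
\mu:=2\gamma R_+,\quad\nu:=2\gamma R,\quad\sigma:=\mu+\nu .
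\]
We also introduce the real symmetric operators
\[
\cK h(k):=\int_\T(\rho_+\rho)(k,k')\,h(k')\,dk',\qquad
\cL:=\cK-2(R_++R),
\]
so that $\gamma\cL=\gamma\cK-\sigma$. Expanding the squares and using
\eqref{rhoR}, we find
\begin{align}
\cE(h)&:=-\int_\T h^*\,\cL h\,dk
=\frac12\int_{\T^2}\bigl|\rho_+h(k)-\rho\,h(k')\bigr|^2dk\,dk'\ge0,
\label{dirichlet}\\
\cL1&\phantom{:}=-\frac12\int_\T(\rho_+-\rho)^2\,dk'=O(\epsilon^2).\label{Lone}
\end{align}

\begin{proposition}\label{prop:system}
The map $t\mapsto(U,X,Y,P)$ is continuously differentiable in $L^2(\T)^4$, and
\begin{equation}\label{system}
\begin{aligned}
f\,\partial_tU&=bX+aY,\\
f\,\partial_tX&=aP-bU-\nu X,\\
f\,\partial_tY&=bP-aU-\mu Y,\\
f\,\partial_tP&=-aX-bY-\sigma P+\gamma\cK P .
\end{aligned}
\end{equation}
The quantity $\mathbf E(t):=\|U\|_2^2+\|X\|_2^2+\|Y\|_2^2+\|P\|_2^2$ satisfies
\begin{equation}\label{L2}
\mathbf E(t)+\frac2f\int_0^t\Bigl[\int_\T\bigl(\nu|X|^2+\mu|Y|^2\bigr)dk
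+\gamma\,\cE(P)\Bigr]d\tau=\mathbf E(0)\le\frac{K_1}4 .
\end{equation}
In particular, $|m_\epsilon(\xi,t)|\le\sqrt{K_1}$ for all $\epsilon$, $\xi$ and
$t$.
\end{proposition}

\begin{proof}
By \eqref{sde}, the drift of $\widehat u$ is $\omega\widehat p$, and the drift of
$\widehat p$ is $-\omega\widehat u-2\gamma R\widehat p$. The product rule gives
every term of \eqref{system} except $\gamma\cK P$. That term is the It\^o
correction, because \eqref{Ahat} and Parseval's identity give
\[
\sum_{x\in\Z}\widehat{A_xp}(k+\eta)\,\widehat{A_xp}(k)^*
=\cK(\widehat p_+\widehat p^{\,*})(k).
\]
Applying It\^o's formula after testing against bounded functions of $k$, we
obtain \eqref{system} in integrated form in $L^1(\T)^4$.

At time $0$, let
\[
n(k):=\frac\epsilon2\,\E_\epsilon\bigl[|\widehat u(k)|^2+|\widehat p(k)|^2\bigr]
=\frac\epsilon4\,\E_\epsilon
\bigl[|\widehat\psi(k)|^2+|\widehat\psi(-k)|^2\bigr].
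\]
The Cauchy--Schwarz inequality and \eqref{thermal} give
$\mathbf E(0)\le\int_\T n_+n\,dk\le\|n\|_2^2\le K_1/4$. The right-hand side of
\eqref{system} is a bounded linear operator on both $L^1(\T)^4$ and $L^2(\T)^4$.
So the solution is given by the exponential series, and it is smooth in
$L^2(\T)^4$. When we differentiate $\mathbf E$, the terms containing $a$ or $b$
cancel, since they form a real antisymmetric matrix. This proves \eqref{L2}. The
last claim follows from \eqref{mUP} and \eqref{L2}.
\end{proof}

From now on $\xi\ne0$ and $T>0$ are fixed. By \eqref{small} we may assume that
$0<|\eta|\le\ell/2<1/4$.

\subsection{Homogenization}\label{sec:homog}

\begin{proposition}\label{prop:homog}
As $\epsilon\to0$,
\begin{align}
&\int_0^T\!\!\int_{\T^2}|P(k,t)-P(k',t)|\,dk\,dk'\,dt\to0,\label{flat}\\
&\sup_{0\le t\le T}\Bigl\|\int_0^t(P-U)\,d\tau\Bigr\|_1\to0.\label{equi}
\end{align}
\end{proposition}

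\begin{proof}
On a finite measure space, let $\chi$ be a fixed function that is nonzero almost
everywhere. For every function $h$ and every $c>0$,
\begin{equation}\label{divide}
\|h\|_{L^1}\le\bigl|\{|\chi|<c\}\bigr|^{1/2}\,\|h\|_{L^2}
+c^{-1}\|\chi h\|_{L^1}.
\end{equation}
Hence $h\to0$ in $L^1$ whenever $h$ stays bounded in $L^2$ and $\chi h\to0$ in
$L^2$.

For \eqref{flat}, take $\chi=\rho$ and $h=P(k,t)-P(k',t)$ on $\T^2\times[0,T]$.
By \eqref{L2}, $h$ is bounded in $L^2$. Write
\[
\rho h=\bigl[\rho_+P(k,t)-\rho P(k',t)\bigr]-(\rho_+-\rho)P(k,t).
\]
Then \eqref{dirichlet}, \eqref{L2} and \eqref{small} give
$\|\rho h\|_{L^2}\lesssim\sqrt{f/\gamma}+\epsilon\to0$.

For \eqref{equi}, take $\chi=\omega$ and $h=\int_0^t(P-U)\,d\tau$ on $\T$. Again
$\|h\|_2\lesssim1$. The second line of \eqref{system} gives
\[
\omega h=f\,\bigl[X(t)-X(0)\bigr]+\int_0^t\nu X\,d\tau-(a-b)\int_0^tP\,d\tau .
\]
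Since $\nu\lesssim1$, \eqref{L2} yields
$\|\omega h\|_2\lesssim f+\sqrt f+\|a-b\|_\infty$ for $t\le T$. This bound is
independent of $t$, and it tends to $0$ because $\omega$ is uniformly continuous.
Now apply \eqref{divide}.
\end{proof}

\subsection{The corrected energy mode}\label{sec:corrector}

Define the following functions of $k$:
\[
\delta:=a^2-b^2,\qquad N:=a^2\nu+b^2\mu,\qquad D:=\delta^2+\sigma N .
\]
The key step is the identity
\begin{equation}\label{key}
f\,\partial_t\bigl(ab\sigma\,U-a\delta\,X+b\delta\,Y+NP\bigr)
=-DP+\gamma N\,\cK P .
\end{equation}
To verify it, substitute \eqref{system} and collect the coefficients:
\begin{align*}
U&:\ ab\delta-ab\delta=0, &
X&:\ a\,(b^2\sigma+\delta\nu-N)=0,\\
P&:\ -a^2\delta+b^2\delta-\sigma N=-D, &
Y&:\ b\,(a^2\sigma-\delta\mu-N)=0 .
\end{align*}

We need one inequality. We have $D\ge\sigma N\ge\sigma^2\min\{a,b\}^2$ and
$D\ge\delta^2$. Also $\sigma\le6\gamma_0(a+b)$ by \eqref{Rbounds}. Therefore
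\begin{equation}\label{Dbound}
\sigma(a+b)=2\sigma\min\{a,b\}+\sigma|a-b|\le(2+6\gamma_0)\sqrt D .
\end{equation}
The left-hand side is positive on $\T$, because $k$ and $k+\eta$ cannot both
vanish. So the continuous function $D$ is positive, and we may define
\[
g:=\frac{\delta^2}D\in[0,1],\qquad
M(t):=\int_\T\frac\sigma D\,
\bigl(ab\sigma\,U-a\delta\,X+b\delta\,Y+NP\bigr)\,dk .
\]

\begin{proposition}\label{prop:corrector}
For all $t\ge0$ we have $|M(t)-m(t)|\lesssim\|g\|_1^{1/2}$ and
\begin{equation}\label{Mdot}
M'(t)=-\int_\T\zeta\,P\,dk,\qquad\text{where }\
\zeta:=\frac\gamma f\,(\cK g-\cL1).
\end{equation}
\end{proposition}

\begin{proof}
Note that $\sigma N/D=1-g$. By \eqref{key} and the symmetry of $\cK$,
\[
fM'=\int_\T\bigl[-\sigma P+\gamma(1-g)\,\cK P\bigr]dk
=\gamma\int_\T(\cL1-\cK g)\,P\,dk .
\]
This is \eqref{Mdot}.

Next we compare the weights in $M$ with those in \eqref{mUP}. The weight of $P$
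is $1-g$. By \eqref{Dbound}, the weights of $X$ and $Y$ have modulus at most
$\sigma(a+b)|\delta|/D\lesssim\sqrt g$. Since $N-ab\sigma=(a-b)(a\nu-b\mu)$, the
weights of $U$ and $P$ differ by at most
\[
\frac{\sigma^2|\delta|}D\lesssim\frac{\sigma(a+b)|\delta|}D\lesssim\sqrt g .
\]
So the weights of $(U,X,Y,P)$ are $(1,0,0,1)+O(\sqrt g)$. The bound on $M-m$
follows from the Cauchy--Schwarz inequality and \eqref{L2}.
\end{proof}

\subsection{Characterization of the limit}\label{sec:limit}

The exponent and the coefficient in \eqref{fde} come from the next computation.

\begin{proposition}\label{prop:coefficient}
As $\epsilon\to0$,
\[
\|g\|_1\to0,\qquad\frac1f\int_\T\sigma g\,dk\to2\kappa(\xi).
\]
\end{proposition}

\begin{proof}
If $\ell\le|k|\le\frac12$, the segment from $k$ to $k+\eta$ stays at distance at
least $\ell/2$ from $\Z$. Since $v$ is nonincreasing, Lemma \ref{lem:omega} and
\eqref{scale} give $|a-b|\lesssim\epsilon\,v(\ell/2)\lesssim\gamma\ell^2$ for
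such $k$. By \eqref{Dbound} we have $g\lesssim(a-b)^2/\sigma^2$, and by
\eqref{Rbounds} we have
$\gamma k^2\lesssim\sigma\lesssim\gamma(k^2+\ell^2)$. Together with $g\le1$, this
gives
\[
g(k)\lesssim\min\{1,(\ell/k)^4\},\qquad|k|\le\tfrac12 .
\]
Hence $\|g\|_1\lesssim\ell\to0$.

Substituting $k=\ell y$, we get
\[
\frac1f\int_\T\sigma g\,dk
=\gamma_0\int_{|y|\le\frac1{2\ell}}
\frac{\sigma(\ell y)}{\gamma\ell^2}\,g(\ell y)\,dy .
\]
The integrand is $\lesssim(1+y^2)\min\{1,y^{-4}\}$, which is integrable on $\R$.
Now fix $y\ne0$ and recall that $\eta/\ell\to0$. By \eqref{Rbounds}, Lemma
\ref{lem:omega}, the mean value theorem and \eqref{scale}, at $k=\ell y$ we have
\[
\sigma\sim24\pi^2\gamma\ell^2y^2,\qquad a\sim b,\qquad
|a-b|\sim\frac{\bt-1}2\sqrt{C(\theta)}\,|\xi|\,\epsilon^s\ell^2\,
|y|^{-\frac{3-\bt}2}.
\]
Since $N/\sigma$ lies between $a^2$ and $b^2$, it follows that
\[
\frac1g-1=\frac{\sigma N}{\delta^2}\sim\frac{\sigma^2}{4(a-b)^2}
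\to B^2|y|^{7-\bt},\qquad
B:=\frac{24\pi^2\gamma_0}{(\bt-1)\sqrt{C(\theta)}\,|\xi|}.
\]
We apply dominated convergence and Euler's integral
$\int_0^\infty y^2(1+y^r)^{-1}dy=\frac\pi r\csc\frac{3\pi}r$, valid for $r>3$.
The limit is
\[
24\pi^2\gamma_0\int_\R\frac{y^2\,dy}{1+B^2|y|^{7-\bt}}
=\frac{48\pi^3\gamma_0}{7-\bt}\,\csc\Bigl(\frac{3\pi}{7-\bt}\Bigr)
B^{-\frac6{7-\bt}}=2\kappa(\xi).\qedhere
\]
\end{proof}

\subsubsection{Proof of \eqref{goal}}

By \eqref{Lone} and \eqref{small}, $\frac\gamma f\cL1\to0$ uniformly on $\T$. The
product formula for $\rho$ and \eqref{Rbounds} give
\[
\gamma\,|\rho_+\rho|(k,k')\le64\gamma\,|\sin\pi(k'+\eta)\,\sin\pi k'|
\le8\sigma(k').
\]
Using also $\gamma\cK1=\sigma+\gamma\cL1$ and Proposition
\ref{prop:coefficient}, we obtain
\begin{align*}
\|\zeta\|_\infty&\le\frac8f\int_\T\sigma g\,dk+o(1)\lesssim1,\\
\int_\T\zeta\,dk&=\frac1f\int_\T\sigma g\,dk-\frac\gamma f\int_\T(1-g)\,\cL1\,dk
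\to2\kappa(\xi).
\end{align*}
By \eqref{mUP},
\begin{align*}
\int_\T\zeta P\,dk
&=\frac12\Bigl(\int_\T\zeta\,dk\Bigr)\Bigl(m+\int_\T(P-U)\,dk\Bigr)\\
&\quad+\int_{\T^2}\zeta(k)\bigl(P(k,t)-P(k',t)\bigr)\,dk\,dk' .
\end{align*}
Integrate this in time and apply Propositions \ref{prop:homog} and
\ref{prop:corrector}. Since $m$ is bounded and $\|g\|_1\to0$, we get
\[
m(t)=m(0)-\kappa(\xi)\int_0^tm(\tau)\,d\tau+o(1),
\]
uniformly in $t\le T$. The function $e^{-\kappa(\xi)t}m(0)$ solves the same
equation without the error term. Gronwall's inequality, applied to the
difference, gives \eqref{goal}. \qed

\subsubsection{Proof of \eqref{uniform} and \eqref{integrated}}

By Fourier inversion,
\[
\langle W_\epsilon(t),J\rangle
=\int_\R m_\epsilon(\xi,t)\,\widetilde J(-\xi)\,d\xi .
\]
Put $\varphi_t(\xi):=e^{-\kappa(\xi)t}\widetilde J(-\xi)$. By \eqref{goal}, the
bound $|m_\epsilon|\le\sqrt{K_1}$ and dominated convergence,
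\[
\sup_{0\le t\le T}\Bigl|\langle W_\epsilon(t),J\rangle
-\int_\R m_\epsilon(\xi,0)\,\varphi_t(\xi)\,d\xi\Bigr|\to0 .
\]
Assumption \eqref{initial} says that
$\int_\R m_\epsilon(\cdot,0)\varphi\,d\xi\to\int_\R\widetilde W_0\varphi\,d\xi$
for all $\varphi\in\mathbb S(\R)$. Because $m_\epsilon$ is uniformly bounded,
this extends to all $\varphi\in L^1(\R)$. The convergence is uniform over
$\{\varphi_t:0\le t\le T\}$, since $t\mapsto\varphi_t$ is continuous in
$L^1(\R)$. Finally,
$\int_\R\widetilde W_0\varphi_t\,d\xi=\int_\R W(y,t)J(y)\,dy$. This proves
\eqref{uniform}.

For \eqref{integrated}, apply \eqref{uniform} to $J(\cdot,t)$ for each $t$. Since
$|\langle W_\epsilon(t),J(\cdot,t)\rangle|\le\sqrt{K_1}\,\sup_y|J(y,t)|$,
dominated convergence in $t$ completes the proof of Theorem \ref{main}. \qed

\appendix

\section{Asymptotics of the dispersion relation}\label{app:omega}

\begin{lemma}\label{lem:omega}
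Let $\theta>1$, and let $v$ be as in \eqref{defv}. Then $\omega$ is continuously
differentiable on $\T\setminus\{0\}$, and as $k\downarrow0$,
\[
\omega(k)\sim\sqrt{C(\theta)}\,k\,v(k),\qquad
\omega'(k)\sim\frac{\bt-1}2\sqrt{C(\theta)}\,v(k).
\]
In particular, $|\omega'(k)|/v(|k|)$ is bounded on $0<|k|\le\frac12$.
\end{lemma}

\begin{proof}
We read the first relation from \eqref{omega}. For $\theta>3$ it follows by
dominated convergence. For $\theta=3$, the expansion $\sin^2y=y^2+O(y^4)$ shows
that the terms with $x\le1/k$ contribute $-4\pi^2k^2\log k+O(k^2)$, and the other
terms contribute $O(k^2)$. For $\theta<3$, the quantity
$\frac14(\pi k)^{1-\theta}\omega(k)^2$ is the right-endpoint Riemann sum of
$y^{-\theta}\sin^2y$ on $(0,\infty)$ with mesh $\pi k$. This sum converges to the
integral, because the integrand is continuous and has the nonincreasing
integrable majorant $\min\{y^{-\theta},y^{-\max\{\theta-2,0\}}\}$.

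To pass to the derivative we use concavity, as in the monotone density theorem
\cite[Section 1.7]{BGT}. Let $z=\sin^2\pi k$. The formula for the Poisson kernel
gives
\[
4\sum_{x\ge1}e^{-x\tau}\sin^2\pi kx
=\coth\frac\tau2-\frac{\sinh\tau}{\cosh\tau-\cos2\pi k}
=\frac{z\coth(\tau/2)}{z+\sinh^2(\tau/2)},\qquad\tau>0 .
\]
Multiply by $\tau^{\theta-1}/\Gamma(\theta)$ and integrate. This yields
$\omega(k)^2=F(\sin^2\pi k)$, where
\[
F(z):=\frac1{\Gamma(\theta)}\int_0^\infty
\frac{z\coth(\tau/2)}{z+\sinh^2(\tau/2)}\,\tau^{\theta-1}\,d\tau .
\]
The function $F$ is positive, concave and $C^1$ on $(0,\infty)$. So $\omega$ is
$C^1$ away from $0$.

The first relation implies $F(\lambda z)/F(z)\to\lambda^{(\bt-1)/2}$ as
$z\downarrow0$, for every $\lambda>0$. For $0<\lambda_1<1<\lambda_2$, concavity
gives
\[
\frac{F(\lambda_2z)-F(z)}{\lambda_2-1}\le zF'(z)
\le\frac{F(z)-F(\lambda_1z)}{1-\lambda_1}.
\]
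Divide by $F(z)$, let $z\downarrow0$, and then let $\lambda_1,\lambda_2\to1$. We
obtain $zF'(z)/F(z)\to(\bt-1)/2$. Hence
\[
\frac{k\,\omega'(k)}{\omega(k)}=\pi k\cot(\pi k)\,\frac{zF'(z)}{F(z)}
\to\frac{\bt-1}2,
\]
which is the second relation.
\end{proof}

\section{Proof of Proposition \ref{prop:energy}}\label{app:energy}

We use the notation of Section \ref{sec:evolution}. Let
$d_z(k):=(e^{2\pi ikz}-1)/\omega(k)$. By \eqref{omega},
$\frac12\sum_{z\ne0}|z|^{-\theta}|d_z(k)|^2=1$ for $k\ne0$. Parseval's identity
gives
\[
\epsilon\sum_{x\in\Z}e^{-2\pi i\eta x}\,\E_\epsilon[e_x(t/f)]
=\int_\T(c_\eta U+P)\,dk,
\]
where
\[
c_\eta:=\frac12\sum_{z\ne0}|z|^{-\theta}(d_z)_+\,d_z^*
=\frac{a^2+b^2-\omega(\eta)^2}{2ab}.
\]
The first expression and the Cauchy--Schwarz inequality show that
$|c_\eta|\le1$. The second shows that $c_\eta(k)\to1$ as $\eta\to0$, for each
$k\ne0$. By Fourier inversion, \eqref{mUP} and \eqref{L2}, the supremum in the
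proposition is at most
\[
\frac{\sqrt{K_1}}2\int_\R\|c_{\epsilon\xi}-1\|_2\,|\widetilde J(-\xi)|\,d\xi .
\]
This tends to $0$ by dominated convergence. \qed

\end{document}
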